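\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{ques}{Question}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{conj}{Conjecture}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{definition}{Definition}[section]

\begin{document}
\title{The Erd\H{o}s--Sauer conjecture for hypergraphs of large uniformity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\flushleft\large\bf Abstract}
Let ${\rm ex}_r(n,K_{r+1}^r)$ be the Tur\'an number of the complete $r$-graph on $r+1$ vertices, which is also called the simplex.
Erd\H{o}s and Sauer conjectured that every $r$-graph of order $n$ can be partitioned into at most ${\rm ex}_r(n,K_{r+1}^r)$ simplices and single edges.
The case $r=2$ is a theorem of Erd\H{o}s, Goodman and P\'osa [Canad. J. Math. 18 (1966) 106--112].
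In this paper, we prove the conjecture for every sufficiently large $r$ and all $n$, and we identify the cases of equality.
The result follows from a new bound for the generalized Tuza problem of Aharoni and Zerbib [J. Graph Theory 94 (2020) 445--462]:
if $k$ is large and a $k$-graph has at most $\nu$ edges no two of which share $k-1$ vertices,
then there are at most $(k-c\ln k)\nu$ sets of size $k-1$ such that every edge contains one of them.
Here $c>0$ is an absolute constant, while the trivial bound is $k\nu$.
As applications, we bound the number of edge-disjoint simplices above the Tur\'an threshold,
and we show that the Erd\H{o}s--Sauer bound survives when each simplex is counted $c\ln(r+1)$ times.

\section{Introduction}

\subsection{Prerequisite}

An \emph{$r$-graph} is a finite hypergraph whose edges all have $r$ vertices.
The complete $r$-graph $K_{r+1}^r$ on $r+1$ vertices is called a \emph{simplex}.
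We write ${\rm ex}_r(n,K_{r+1}^r)$ for the largest size of a simplex-free $r$-graph of order $n$,
and ${\rm EX}_r(n,K_{r+1}^r)$ for the family of simplex-free $r$-graphs of order $n$ having this size.
For an $r$-graph $G$, let $\phi(G)$ be the least number of parts in a partition of $E(G)$ into simplices and single edges.
A simplex-free $r$-graph satisfies $\phi(G)=e(G)$, so ${\rm ex}_r(n,K_{r+1}^r)$ parts are sometimes needed.

In 1966, Erd\H{o}s, Goodman and P\'osa \cite{EGP} showed that for $r=2$ this many parts always suffice.
Bollob\'as \cite{Bol} extended their theorem from triangles to larger cliques.
Partitions of graphs into single edges and copies of other fixed graphs have also been studied (see, for example, \cite{ABP,OP,PS}),
and a weighted clique version due to Erd\H{o}s was recently settled for large graphs by Zhang \cite{Zhang}.
For hypergraphs, Erd\H{o}s and Sauer proposed the following conjecture.

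\begin{conj}\emph{(\cite{Erd})}\label{conjES}
Let $r\geq 2$. Every $r$-graph $G$ of order $n$ satisfies $\phi(G)\leq {\rm ex}_r(n,K_{r+1}^r)$.
\end{conj}

The easier version in which the parts may overlap was proved by Lehel \cite{Leh}.
As far as we know, Conjecture \ref{conjES} itself has not been confirmed for any $r\geq 3$.
One obstacle is that ${\rm ex}_r(n,K_{r+1}^r)$ is unknown, even asymptotically, for every $r\geq 3$.
There is a way to avoid this number.
If $\nu$ is the maximum number of edge-disjoint simplices in $G$, then $\phi(G)=e(G)-r\nu$.
Deleting all $(r+1)\nu$ edges of these simplices makes $G$ simplex-free.
Hence it would be enough to save one edge per simplex.

\begin{ques}\label{quesT}
For which $r$ can every $r$-graph with at most $\nu$ edge-disjoint simplices be made simplex-free by deleting at most $r\nu$ edges?
\end{ques}

For $r=2$, this asks whether Tuza's conjecture \cite{Tuza} holds.
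We answer Question \ref{quesT} affirmatively for all large $r$, and thereby settle Conjecture \ref{conjES} for all but finitely many uniformities.
No assumption on $n$ is needed.

\begin{thm}\label{thmES}
There exists $r_0$ such that, for all $r\geq r_0$ and all $n$, every $r$-graph $G$ of order $n$ satisfies
$$\phi(G)\leq {\rm ex}_r(n,K_{r+1}^r),$$
with equality if and only if $G\in {\rm EX}_r(n,K_{r+1}^r)$.
\end{thm}

\subsection{Definitions and Notations}\label{subdef}

Our main result concerns arbitrary $k$-graphs. Theorem \ref{thmES} will come from the case $k=r+1$.
Let $H$ be a $k$-graph. A \emph{face} is a $(k-1)$-subset of $V(H)$.
Two distinct $k$-sets are \emph{adjacent} if they contain a common face; this face is then their intersection.

\begin{definition}
A \emph{packing} of $H$ is a set of pairwise non-adjacent edges.
A \emph{cover} of $H$ is a set of faces such that every edge of $H$ contains one of them.
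Let $\nu(H)$ be the maximum size of a packing, and $\tau(H)$ the minimum size of a cover.
\end{definition}

These parameters are denoted by $\nu^{(k-1)}(H)$ and $\tau^{(k-1)}(H)$ in \cite{AZ}.
The faces of the members of a maximum packing form a cover, so $\tau(H)\leq k\nu(H)$.
Aharoni and Zerbib generalized Tuza's conjecture as follows.

\begin{conj}\emph{(\cite{AZ})}\label{conjAZ}
Every $k$-graph $H$ satisfies $\tau(H)\leq \lceil\frac{k+1}{2}\rceil\nu(H)$.
\end{conj}

For the triangles of a graph, Haxell \cite{Hax} proved $\tau\leq\frac{66}{23}\nu$.
For general $k$, the bounds that we know of either replace one parameter by its fractional relaxation or restrict the hypergraph.
Write $\tau^*$ for the common value of the two relaxations.
Guruswami and Sandeep \cite{GS} proved $\tau\leq(\frac k2+o(k))\tau^*$,
and Basit, McGinnis, Simmons, Sinnwell and Zerbib \cite{BMSSZ} proved $\tau^*\leq\frac34k\nu$.
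The product of these two bounds is weaker than the trivial bound when $k$ is large.
Conjecture \ref{conjAZ} was verified for $\nu\leq3$ by Parker \cite{Par}, and random hypergraphs were treated by Basit and Galvin \cite{BG}.
We are not aware of an earlier proof that $\tau(H)\leq(k-1)\nu(H)$ for all $k$-graphs $H$, for any $k\geq3$.

Now fix a maximum packing $P$ of $H$.
A face is \emph{packed} if it lies in a member of $P$, and \emph{free} otherwise.
Let $F$ be the set of packed faces, so that $|F|=k|P|$.
For $L\in E(H)\setminus P$, let $N(L)$ be the set of members of $P$ adjacent to $L$, and let $F(L)$ be the set of packed faces contained in $L$.
Each packed face lies in exactly one member of $P$, so $|N(L)|=|F(L)|$.
We call this number the \emph{type} of $L$ and denote it by $j(L)$.
Since $P$ is maximum, $j(L)\geq1$.

\subsection{Main result and its applications}

Our main result improves the trivial bound by an amount that grows with $k$.

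\begin{thm}\label{thmmain}
There exist absolute constants $c>0$ and $k_0$ such that, for all $k\geq k_0$, every $k$-graph $H$ satisfies
$$\tau(H)\leq (k-c\ln k)\,\nu(H).$$
\end{thm}

The plan of the proof loosely resembles an argument of Fang and Lin \cite{FL} on spectral extremal graphs for edge blow-ups.
To control the edges by which an optimal graph deviates from the Tur\'an graph, they first set aside a few vertices of large degree.
What remains has bounded degree and bounded matching number, and is therefore small by the theorem of Chv\'atal and Hanson \cite{CH}.
A weighted exchange then finishes their argument.

We work with a maximum packing.
We remove a random set of faces from the trivial cover $F$ and have to control the edges that become uncovered.
A few exceptional faces are set aside, and a weighted bound of Chv\'atal--Hanson type (Lemma \ref{lemCH}) shows that few edges remain.
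No eigenvalue is needed: the weights come from linear programming duality instead of the Perron vector.

Three ingredients have earlier sources.
Sorting edges by type is used by Haxell \cite{Hax}.
Selecting sets by the sum of their colors goes back to Graham and Sloane \cite{GrS} and Frankl and R\"odl \cite{FR}; see also \cite{GS,Sid}.
The logarithmic gain comes from the independence number of triangle-free graphs \cite{AKS,She}.

We now give some applications.
In each of them, $r+1\geq k_0$, the constant $c$ is that of Theorem \ref{thmmain}, and $G$ is an $r$-graph of order $n$ whose maximum number of edge-disjoint simplices is $\nu$.

{\bf Example 1.} Destroying all simplices.
Let $H$ be the $(r+1)$-graph whose edges are the vertex sets of the simplices of $G$.
Then $\nu(H)=\nu$. A minimum cover of $H$ consists of edges of $G$, and it contains an edge of every simplex.
Theorem \ref{thmmain} therefore gives the following answer to Question \ref{quesT}.

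\begin{cor}\label{cor1}
$G$ can be made simplex-free by deleting at most $\big(r+1-c\ln(r+1)\big)\nu$ edges.
\end{cor}

{\bf Example 2.} Packing above the Tur\'an threshold.
After the deletion in Corollary \ref{cor1}, at most ${\rm ex}_r(n,K_{r+1}^r)$ edges are left. Thus
\begin{equation}\label{eqex}
e(G)-(r+1)\nu+c\ln(r+1)\,\nu\leq {\rm ex}_r(n,K_{r+1}^r).
\end{equation}

\begin{cor}\label{cor2}
If $e(G)={\rm ex}_r(n,K_{r+1}^r)+s$ with $s\geq0$, then $G$ contains at least $\frac{s}{r+1-c\ln(r+1)}$ edge-disjoint simplices.
\end{cor}

{\bf Example 3.} Partitions with costs.
Take $\nu$ edge-disjoint simplices together with the other $e(G)-(r+1)\nu$ edges of $G$.
Reading the left side of \eqref{eqex} as the cost of this partition, we get the next statement.

\begin{cor}\label{cor3}
If a single edge costs $1$ and a simplex costs $c\ln(r+1)$, then $E(G)$ has a partition into simplices and single edges of total cost at most ${\rm ex}_r(n,K_{r+1}^r)$.
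\end{cor}

Theorem \ref{thmES} also follows from \eqref{eqex}.
Choose $r_0\geq k_0$ with $c\ln(r_0+1)\geq2$. For $r\geq r_0$ we obtain
$$\phi(G)=e(G)-r\nu\leq{\rm ex}_r(n,K_{r+1}^r)-\nu.$$
If $\phi(G)={\rm ex}_r(n,K_{r+1}^r)$, then $\nu=0$ and $e(G)=\phi(G)$, so $G\in{\rm EX}_r(n,K_{r+1}^r)$. The converse is clear.

\section{Proof of Theorem \ref{thmmain}}

Apart from linear programming duality, the only outside result that we need is the following theorem of Shearer.

\begin{thm}\emph{(\cite{She})}\label{thmShe}
A triangle-free graph with $N$ vertices and average degree $d$ has an independent set of size at least $Nf(d)$,
where $f(d)=\frac{d\ln d-d+1}{(d-1)^2}$, extended continuously to $d=0$ and $d=1$.
\end{thm}

The function $f$ is decreasing, and $f(D)\geq\frac{\ln D-1}{D}$ for $D\geq3$.
So a triangle-free graph with $N$ vertices and maximum degree at most $D$, where $D\geq3$, has an independent set of size at least $N\frac{\ln D-1}{D}$.

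Throughout this section, $k$ is sufficiently large, $H$ is a $k$-graph, $P$ is a maximum packing of $H$, and $\nu=|P|$.
We keep the notation of Subsection \ref{subdef}. Set
$$t=\Big\lfloor\frac{\ln k}{2000}\Big\rfloor,\qquad m=\Big\lceil\frac{e^{4003}k}{t}\Big\rceil,\qquad \rho=\frac1m\qquad\text{and}\qquad u=k^{1/4}.$$
Since $k$ is large, we have $t\geq\frac{\ln k}{2001}$, $m\leq k$ and
\begin{equation}\label{eqrho}
\tfrac12e^{-4003}t\leq k\rho\leq e^{-4003}t\leq t.
\end{equation}
Every requirement below that $k$ be large is independent of $H$.

\begin{lem}\label{lemtri}
If the $k$-sets $L,L',A$ are pairwise adjacent, then $L\cap L'\subseteq A$ or $A\subseteq L\cup L'$.
\end{lem}

\begin{proof}
Write $L=g\cup\{a\}$ and $L'=g\cup\{b\}$, where $g=L\cap L'$.
Suppose that $g\not\subseteq A$. Since $|A\cap L|=|A\cap L'|=k-1$, the set $A$ contains $a$, $b$ and $k-2$ vertices of $g$.
These are all of its vertices.
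\end{proof}

The next lemma is the exchange through which we use the optimality of $P$.

\begin{lem}\label{lemexch}
Let $Q\subseteq P$, and let $M\subseteq E(H)\setminus P$ be a packing with $N(L)\subseteq Q$ for all $L\in M$. Then $|M|\leq|Q|$.
\end{lem}

\begin{proof}
The set $(P\setminus Q)\cup M$ is a packing, so its size is at most $|P|$.
\end{proof}

We now construct the set of faces that will be removed from the trivial cover.

\begin{lem}\label{lemR}
There is a random set $R\subseteq F$ with the following properties:\\
(i) every edge of $H$ contains at most $t$ members of $R$;\\
(ii) $(1-\frac1k)\rho\leq\Pr[f\in R]\leq\rho$ for every $f\in F$;\\
(iii) $\Pr[F(L)\subseteq R]\leq\rho^{j(L)}$ for every $L\in E(H)\setminus P$.
\end{lem}

\begin{proof}
Choose a color $\chi(v)\in\mathbb{Z}_m$ for each vertex $v$, and an element $s\in\mathbb{Z}_m$, all uniformly and independently.
Write $\chi(S)=\sum_{v\in S}\chi(v)$.
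Let $R$ consist of the packed faces $f$ such that $\chi(f)=s$ and no color appears $t$ or more times on $f$.

(i) If $L\setminus\{a\}\in R$, then $\chi(a)=\chi(L)-s$.
Suppose that $t+1$ vertices $a\in L$ satisfy $L\setminus\{a\}\in R$. They all have the same color,
so each of the corresponding faces contains $t$ vertices of one color, a contradiction.

(ii) By \eqref{eqrho}, the probability that some color appears at least $t$ times on $f$ is at most
$$m\binom{k}{t}\rho^t\leq k\Big(\frac{ek\rho}{t}\Big)^t\leq ke^{-4002t}\leq\frac1k.$$
Given the coloring, $\chi(f)=s$ has probability exactly $\rho$. This proves (ii).

(iii) Let $F(L)=\{L\setminus\{a_i\}~|~1\leq i\leq j\}$, where $j=j(L)$.
If $F(L)\subseteq R$, then $\chi(a_1)=\dots=\chi(a_j)$ and $s=\chi(L)-\chi(a_1)$.
The first event has probability $\rho^{j-1}$. Given the coloring, the second has probability $\rho$.
\end{proof}

By Lemma \ref{lemR} (i), the set $F\setminus R$ still covers the members of $P$ and all edges of type greater than $t$.
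The edges of type $1$ can be repaired at roughly half of the amount saved.

\begin{lem}\label{lemone}
For every $R\subseteq F$, there is a set $Z$ of at most $\frac12|R|+\nu$ faces such that every edge $L$ of type $1$ with $F(L)\subseteq R$ contains a member of $Z$.
\end{lem}

\begin{proof}
Fix $A\in P$, and let $n_A$ be the number of members of $R$ contained in $A$.
Let $\mathcal{T}_A$ be the family of edges $L$ with $N(L)=\{A\}$ and $F(L)\subseteq R$.
By Lemma \ref{lemexch} with $Q=\{A\}$, the members of $\mathcal{T}_A$ are pairwise adjacent.
Each of them has the form $(A\setminus\{a\})\cup\{x\}$ with $a\in A$, $x\notin A$ and $A\setminus\{a\}\in R$.
Two such sets that differ in both $a$ and $x$ are not adjacent.
Thus the pairs $(a,x)$ form a bipartite graph without two disjoint edges, and so they all have the same $a$ or all have the same $x$.

In the first case, the face $A\setminus\{a\}$ covers $\mathcal{T}_A$.
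In the second case, $|\mathcal{T}_A|\leq n_A$. Any two members share a face, so by pairing them up we cover $\mathcal{T}_A$ with at most $\lceil n_A/2\rceil$ faces.
In both cases $\frac12n_A+1$ faces suffice. Summing over $A\in P$ gives the result.
\end{proof}

It remains to deal with
$$\mathcal{L}=\{L\in E(H)\setminus P~|~2\leq j(L)\leq t\}.$$
The following lemma is our weighted analogue of the Chv\'atal--Hanson bound: if the weighted degrees of all faces are small, then so is the total weight.
For a function $y$ on $\mathcal{L}$ and a face $g$, write $d_y(g)=\sum_{L\in\mathcal{L},\,g\subseteq L}y(L)$.

\begin{lem}\label{lemCH}
Let $0<\sigma\leq\rho$, and let $y:\mathcal{L}\to[0,\infty)$ satisfy:\\
(i) $y(L)\leq\sigma^{j(L)}/u$ for every $L\in\mathcal{L}$;\\
(ii) $d_y(g)\leq u/k$ for every free face $g$;\\
(iii) $d_y(f)\leq\sigma/u$ for every packed face $f$.\\
Then $\sum_{L\in\mathcal{L}}y(L)\leq\frac{32u\sigma\nu}{\ln k}$.
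\end{lem}

\begin{proof}
Form $Q\subseteq P$ by including each member of $P$ with probability $\sigma$.
Mark each $L\in\mathcal{L}$ with probability $p(L)=y(L)\sigma^{-j(L)}$, which is at most $1/u$ by (i).
All of these choices are independent.
Let $\mathcal{N}$ be the family of marked edges $L$ with $N(L)\subseteq Q$.
Then $\Pr[L\in\mathcal{N}]=y(L)$.

Fix $L\in\mathcal{L}$ with $y(L)>0$. In the three claims below, we condition on the event $L\in\mathcal{N}$.
For $L'\in\mathcal{L}\setminus\{L\}$, we have
\begin{equation}\label{eqcond}
\Pr[L'\in\mathcal{N}~|~L\in\mathcal{N}]=p(L')\,\sigma^{|N(L')\setminus N(L)|}.
\end{equation}
Call two adjacent members $L_1,L_2$ of $\mathcal{L}$ \emph{linked} if $N(L_1)\cap N(L_2)\neq\varnothing$, and \emph{unlinked} otherwise.
The common face of an unlinked pair is free.
Note also that $k\sigma\leq t$ by \eqref{eqrho}.

\begin{claim}\label{cl1}
The expected number of members of $\mathcal{N}$ that are linked to $L$ is at most $3t^2/u$.
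\end{claim}

\begin{proof}
Let $L'$ be linked to $L$, and put $g=L\cap L'$.
By Lemma \ref{lemtri}, each member of $N(L)\cap N(L')$ contains $g$ or lies in the $(k+1)$-set $L\cup L'$.
Since $P$ is a packing, at most one member of $P$ contains $g$, and at most one lies in $L\cup L'$.
Hence there are three cases.

First, suppose that $N(L)\cap N(L')$ is a single edge containing $g$.
Then $g\in F(L)$, and \eqref{eqcond} equals $y(L')/\sigma$.
By (iii), all such $L'$ together contribute at most $|F(L)|/u\leq t/u$.

Second, suppose that $N(L)\cap N(L')$ is a single edge $A\subseteq L\cup L'$.
Then $L'\subseteq L\cup A$. There are at most $t$ choices for $A$, and then at most $k$ choices for $L'$.
As $j(L')\geq2$, the probability \eqref{eqcond} is at most $\sigma/u$.
The total contribution is at most $tk\sigma/u\leq t^2/u$.

Third, suppose that $N(L)\cap N(L')$ has two members, one containing $g$ and one, say $A$, lying in $L\cup L'$.
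Then $g\in F(L)$, $A\in N(L)$ and $L'=g\cup(A\setminus L)$.
There are at most $t^2$ such edges $L'$, and each contributes at most $1/u$.
\end{proof}

\begin{claim}\label{cl2}
The expected number of members of $\mathcal{N}$ that are adjacent to $L$ and unlinked with it is at most $u$.
\end{claim}

\begin{proof}
For such an edge $L'$, the probability \eqref{eqcond} equals $y(L')$, and $L'$ contains one of the at most $k$ free faces of $L$.
By (ii), the sum of $y(L')$ over all such $L'$ is at most $u$.
\end{proof}

\begin{claim}\label{cl3}
The expected number of pairs $L',L''\in\mathcal{N}$ such that $L,L',L''$ are pairwise adjacent and pairwise unlinked is at most $(u^2+t^2)/k$.
\end{claim}

\begin{proof}
For such a triple, the sets $N(L)$, $N(L')$ and $N(L'')$ are pairwise disjoint.
So the conditional probability that $L',L''\in\mathcal{N}$ is $y(L')y(L'')$.
By Lemma \ref{lemtri}, either $L''$ contains the free face $L\cap L'$, or $L''\subseteq L\cup L'$.
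By (ii), pairs of the first kind contribute at most $k(u/k)^2=u^2/k$.

For the second kind, the sum of $y(L')$ is at most $u$, as in Claim \ref{cl2}.
Given $L'$, there are at most $k$ choices for $L''$, and each has $y(L'')\leq\sigma^2/u$ by (i).
These pairs contribute at most $k\sigma^2\leq t^2/k$.
\end{proof}

Call $L\in\mathcal{N}$ \emph{good} if it is linked to no member of $\mathcal{N}$, is adjacent to at most $4u$ members of $\mathcal{N}$,
and belongs to no pair-of-neighbors configuration counted in Claim \ref{cl3}.
By Claims \ref{cl1}--\ref{cl3} and Markov's inequality,
$$\Pr[L\text{ is not good}~|~L\in\mathcal{N}]\leq\frac{3t^2}{u}+\frac14+\frac{u^2+t^2}{k}\leq\frac12,$$
since $u=k^{1/4}$, $t\leq\ln k$ and $k$ is large.
Let $\Gamma$ be the graph whose vertices are the good edges, two of them being joined if they are adjacent. Then
$\mathbb{E}|V(\Gamma)|\geq\frac12\sum_{L\in\mathcal{L}}y(L)$.

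No two good edges are linked. Hence $\Gamma$ is triangle-free, and its maximum degree is at most $4u$.
An independent set of $\Gamma$ is a packing to which Lemma \ref{lemexch} applies.
Together with Theorem \ref{thmShe}, this shows that every outcome satisfies
$$|Q|\geq|V(\Gamma)|\,\frac{\ln(4u)-1}{4u}\geq|V(\Gamma)|\,\frac{\ln k}{16u}.$$
Taking expectations, we get $\sigma\nu\geq\frac{\ln k}{32u}\sum_{L\in\mathcal{L}}y(L)$.
\end{proof}

For $\mathcal{A}\subseteq\mathcal{L}$, define
$$w(\mathcal{A})=\sum_{L\in\mathcal{A}}\rho^{j(L)}.$$
By Lemma \ref{lemR} (iii), this bounds the expected number of members of $\mathcal{A}$ that are not covered by $F\setminus R$.
In the next two lemmas, we find exceptional faces whose removal leaves a family with small $w$.

\begin{lem}\label{lemdual}
For every integer $i\geq0$, there exist a family $\mathcal{A}_i\subseteq\mathcal{L}$, a set $X_i\subseteq F$ and a non-negative function $c_i$ on the free faces such that:\\
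(i) $w(\mathcal{A}_i)\leq e^{it}\nu/\sqrt{k}$;\\
(ii) $|X_i|\leq\sqrt{k}\,\nu$;\\
(iii) $\sum_{g}c_i(g)\leq32e^{-i}k\rho\nu/\ln k$;\\
(iv) if $L\in\mathcal{L}\setminus\mathcal{A}_i$ contains no member of $X_i$, then the sum of $c_i(g)$ over the free faces $g\subseteq L$ is at least $\frac13$.
\end{lem}

\begin{proof}
Put $\sigma=e^{-i}\rho$, and consider the linear program of maximizing $\sum_{L}y(L)$ under the constraints of Lemma \ref{lemCH}.
By that lemma and duality, there are numbers $z(L)\geq0$ for $L\in\mathcal{L}$ and $b(g)\geq0$ for all faces $g$ such that
\begin{equation}\label{eqfeas}
z(L)+\sum_{g\subseteq L}b(g)\geq1\quad\text{for every }L\in\mathcal{L},
\end{equation}
and
\begin{equation}\label{eqval}
\frac1u\sum_{L\in\mathcal{L}}\sigma^{j(L)}z(L)+\frac uk\sum_{g\notin F}b(g)+\frac{\sigma}{u}\sum_{f\in F}b(f)\leq\frac{32u\sigma\nu}{\ln k}.
\end{equation}
Set $\mathcal{A}_i=\{L\in\mathcal{L}~|~z(L)\geq\frac13\}$ and $X_i=\{f\in F~|~b(f)\geq\frac1{3t}\}$, and let $c_i$ be the restriction of $b$ to the free faces.
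Each of the three terms on the left of \eqref{eqval} is at most the right side.

Since $j(L)\leq t$ and $\sigma\leq t/k$, the first term gives
$$w(\mathcal{A}_i)\leq3e^{it}\sum_{L\in\mathcal{L}}\sigma^{j(L)}z(L)\leq e^{it}\,\frac{96\sqrt{k}\,\sigma\nu}{\ln k}
\leq e^{it}\,\frac{96t}{\ln k}\cdot\frac{\nu}{\sqrt k}\leq\frac{e^{it}\nu}{\sqrt k}.$$
The third term gives $|X_i|\leq\frac{96t}{\ln k}\sqrt{k}\,\nu\leq\sqrt{k}\,\nu$, and the second term gives (iii).

Finally, let $L$ be as in (iv). Then $z(L)<\frac13$, and the at most $t$ packed faces of $L$ contribute less than $\frac13$ to \eqref{eqfeas}.
So the free faces contribute at least $\frac13$.
\end{proof}

\begin{lem}\label{lemexc}
There exist a set $X\subseteq F$ and a set $Y$ of free faces such that the family $\mathcal{B}$ of members of $\mathcal{L}$ containing no face of $X\cup Y$ satisfies
$$\rho|X|+|Y|+w(\mathcal{B})\leq\Big(\frac{k\rho}{8}+1\Big)\nu.$$
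\end{lem}

\begin{proof}
Let $I=\lceil2\ln k\rceil$, and apply Lemma \ref{lemdual} for $i=0,1,\dots,I$.
Set $X=\bigcup_{i=0}^IX_i$. By \eqref{eqrho},
\begin{equation}\label{eqX}
\rho|X|\leq\frac{(I+1)t\nu}{\sqrt k}.
\end{equation}

Let $Y_I$ be the set of free faces $g$ with $c_I(g)\geq\frac1{3k}$.
Since $e^{-I}\leq k^{-2}$, Lemma \ref{lemdual} (iii) gives $|Y_I|\leq96\rho\nu/\ln k\leq\nu/\sqrt k$.
For $0\leq i<I$, form $Y_i$ by including each free face $g$ independently with probability $\min\{1,3(i+1)t\,c_i(g)\}$.
Put $Y=\bigcup_{i=0}^IY_i$.
We have $t/\ln k\leq1/2000$ and $\sum_{i\geq0}(i+1)e^{-i}=(1-e^{-1})^{-2}<2.6$. Hence
\begin{equation}\label{eqY}
\mathbb{E}|Y|\leq\frac{\nu}{\sqrt k}+\frac{96t}{\ln k}\,k\rho\nu\sum_{i\geq0}(i+1)e^{-i}\leq\frac{\nu}{\sqrt k}+\frac{k\rho\nu}{8}.
\end{equation}

Now consider an edge $L\in\mathcal{L}$ that contains no member of $X$.
If $L\notin\mathcal{A}_I$, then by Lemma \ref{lemdual} (iv) one of its at most $k$ free faces lies in $Y_I$, so $L\notin\mathcal{B}$.
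If $L\in\mathcal{A}_I$, then either $L\in\mathcal{A}_0$, or $L\in\mathcal{A}_{i+1}\setminus\mathcal{A}_i$ for some $0\leq i<I$.
In the latter case, Lemma \ref{lemdual} (iv) shows that $L$ contains no member of $Y_i$ with probability at most $e^{-(i+1)t}$.
Therefore, by Lemma \ref{lemdual} (i),
\begin{equation}\label{eqB}
\mathbb{E}\,w(\mathcal{B})\leq w(\mathcal{A}_0)+\sum_{i=0}^{I-1}e^{-(i+1)t}w(\mathcal{A}_{i+1})\leq\frac{(I+1)\nu}{\sqrt k}.
\end{equation}

For large $k$, we have $(I+1)t+1+(I+1)\leq\sqrt k$.
Adding \eqref{eqX}, \eqref{eqY} and \eqref{eqB} shows that the required inequality holds in expectation.
So it holds for some choice of $Y$.
\end{proof}

We can now assemble the cover.

\begin{proof}[Proof of Theorem \ref{thmmain}]
Fix $X$, $Y$ and $\mathcal{B}$ as in Lemma \ref{lemexc}.
Then choose $R$ as in Lemma \ref{lemR}, and let $Z$ be the set given by Lemma \ref{lemone} for this $R$.
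Let $Z'$ consist of one face of each $L\in\mathcal{B}$ with $F(L)\subseteq R$. Define
$$T=(F\setminus R)\cup(X\cap R)\cup Y\cup Z\cup Z'.$$

We check that $T$ is a cover.
By Lemma \ref{lemR} (i) and $t<k$, every member of $P$ contains a face of $F\setminus R$.
So does every edge $L\notin P$ with $F(L)\not\subseteq R$, and this includes all edges of type greater than $t$.
Now suppose that $L\notin P$ and $F(L)\subseteq R$.
If $j(L)=1$, then $L$ contains a member of $Z$.
Otherwise $L\in\mathcal{L}$. In this case $L$ contains a member of $Z'$ if $L\in\mathcal{B}$, and a member of $(X\cap R)\cup Y$ if $L\notin\mathcal{B}$.

By Lemma \ref{lemR} (ii) and (iii), we have $\mathbb{E}|R|\geq(k-1)\rho\nu$, $\mathbb{E}|X\cap R|\leq\rho|X|$ and $\mathbb{E}|Z'|\leq w(\mathcal{B})$.
Using Lemmas \ref{lemone} and \ref{lemexc}, we obtain
\begin{align*}
\tau(H)\leq\mathbb{E}|T|
&\leq k\nu-\mathbb{E}|R|+\Big(\frac12\mathbb{E}|R|+\nu\Big)+\rho|X|+|Y|+w(\mathcal{B})\\
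&\leq\Big(k-\frac{(k-1)\rho}{2}+\frac{k\rho}{8}+2\Big)\nu\\
&\leq\Big(k-\frac{3k\rho}{8}+3\Big)\nu.
\end{align*}
By \eqref{eqrho}, $k\rho\geq\frac{e^{-4003}}{4002}\ln k$, which is at least $24$ when $k$ is large.
Thus $\tau(H)\leq(k-\frac{k\rho}{4})\nu$, and the theorem holds with $c=e^{-4003}/16008$.
\end{proof}

\begin{remark}
We have not optimized the constants, and the value of $r_0$ given by the proof is enormous.
Our argument says nothing about Conjecture \ref{conjES} for $3\leq r<r_0$, and Theorem \ref{thmmain} is still far from Conjecture \ref{conjAZ}.
The saving is logarithmic for the following reason.
In \eqref{eqY}, the factor $\ln k$ gained from Theorem \ref{thmShe} has to exceed $t$, while Lemma \ref{lemR} removes only $O(t)$ faces per member of $P$.
It would be interesting to decide whether $\tau(H)\leq(1-\varepsilon)k\nu(H)$ holds for all $k\geq3$ and some absolute constant $\varepsilon>0$.
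\end{remark}

\end{document}
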